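\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dgh}{\mathrm{d_{GH}}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Comparing Metric Graphs via the Gromov--Hausdorff Distance\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gromov--Hausdorff distance is the reference measure for comparing metric graphs as continuous spaces. It is NP-hard to compute, which has motivated tractable substitutes such as the persistence-distortion distance. In this paper, we show that no algorithm decides whether the Gromov--Hausdorff distance between two finite metric graphs with rational edge lengths is at most $1$. This holds even when both graphs are fixed and only their edge lengths are given as input.

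More precisely, for every computably enumerable set $K$ we construct two finite graphs, with edge lengths affine in $2^{-n}$, whose distance equals $1$ if $n\notin K$ and exceeds $1$ if $n\in K$. It follows that the distance is not a piecewise linear, or even semialgebraic, function of the edge lengths. The proof forces every optimal correspondence to have structure at infinitely many scales, and runs a computation through these scales.
\end{abstract}

\section{Introduction}

Road maps, filament structures and skeletons of point clouds are commonly modeled by metric graphs. Such a graph is a continuous space: the points inside an edge count as much as the nodes, and subdividing an edge changes nothing. The standard way to compare two such spaces is the Gromov--Hausdorff distance $\dgh$, which measures the least metric distortion of an alignment of all their points.

Dey, Shi and Wang \cite{DSW15} introduced the persistence-distortion distance as a tractable substitute. They proved that it is at most $6\dgh$ and that, although it takes every point into account, it can be evaluated exactly in $O(m^{12}\log m)$ time for graphs with $m$ edges. Can $\dgh$ itself be evaluated exactly, if we allow as much time as we like? One might expect so. The metric of a graph is piecewise linear, so one could hope to enumerate finitely many types of alignment and solve a linear program for each. We show that neither this nor any other method works.

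\paragraph{Related work.}
The lower bounds known to us are NP-hardness results. Agarwal, Fox, Nath, Sidiropoulos and Wang \cite{AFNSW18} showed that approximating $\dgh$ within a factor below $3$ is NP-hard for metric trees. Hardness results for finite metric spaces, and for the node sets of unweighted graphs, are due to Schmiedl \cite{S17} and to Breitung, Gervens and P\"orzgen \cite{BGP26}. All of these concern problems in NP. For finite spaces this is clear, and for trees it follows from an extension theorem of Lang, Pav\'on and Z\"ust \cite{LPZ13}; see the remark in Section~\ref{sec:notations}.

On the algorithmic side, there are approximation algorithms for trees \cite{AFNSW18,TW19} and an exact algorithm for a variant in which the ambient space must be a tree \cite{MRW26}. For graphs with cycles, exact values are known in special cases, such as a circle and a segment \cite{JT21}, or a graph and a sufficiently dense subset \cite{AMMVZ26}. Questions of computability have also been studied for another continuous shape distance, the Fr\'echet distance between surfaces \cite{AB10}.

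Our last step uses two familiar ideas. One is to simulate a machine by iterating piecewise linear maps \cite{KCG94,SS95}. The other is to avoid negation by storing each value together with a complementary one, as in monotone circuits \cite{G77}. The main work here is to make one finite pair of graphs enforce infinitely many such iterations.

\paragraph{New work.}
We prove the following, without any complexity assumption.

(1) Deciding whether $\dgh(G_1,G_2)\le q$ is $\Pi^0_1$-complete, that is, equivalent to the complement of the halting problem. This holds for graphs with unit edge lengths.

(2) The problem stays $\Pi^0_1$-complete for one fixed pair of graphs with variable rational edge lengths. So a constant bound on the degree, the treewidth, or even the number of edges does not in general give an exact algorithm.

(3) For a fixed pair of graphs, $\dgh$ need not be a semialgebraic function of the edge lengths. There are also pairs of metric graphs for which no optimal correspondence is semialgebraic.

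These results concern exact comparison. One can still approximate $\dgh$ within any additive error by sampling the graphs.

The proof has three steps. Section~\ref{sec:graphs} shows that $\dgh$ can express certain covering conditions on Lipschitz functions. Section~\ref{sec:scales} shows that finitely many such conditions can force an infinite sequence of shrinking tents, whose widths obey a prescribed recurrence. Section~\ref{sec:machines} makes the recurrence simulate a counter machine.

\section{Notations and Main Result}
\label{sec:notations}

\paragraph{Metric graphs and correspondences.}
A metric graph is the geometric realization of a finite connected graph with positive edge lengths, equipped with the shortest path metric. A \emph{correspondence} between $G_1$ and $G_2$ is a set $\M\subseteq G_1\times G_2$ that projects onto both factors. If $(p,q)\in\M$, we call $p$ and $q$ \emph{partners}. We have \cite{BBI01}
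\[
\dgh(G_1,G_2)=\tfrac12\min_{\M}\dis(\M),\qquad
\dis(\M)=\sup_{(p,q),(p',q')\in\M}\big|d_{G_1}(p,p')-d_{G_2}(q,q')\big|.
\]
The minimum is attained, because the closed correspondences form a compact set in the Hausdorff metric, on which $\dis$ is continuous. A correspondence is \emph{semialgebraic} if its intersection with each product of two edges is semialgebraic in arclength coordinates.

\begin{theorem}[Main theorem]\label{thm:main}
Let $K\subseteq\mathbb N$ be computably enumerable. From a program for $K$ one can construct two finite connected graphs, and rationals $a_e,b_e$ for each of their edges, with the following property. For every $n\in\mathbb N$, the lengths $a_e+b_e2^{-n}$ are positive, and the resulting metric graphs satisfy
\[
\dgh(G_1^n,G_2^n)=1\ \text{ if } n\notin K,\qquad \dgh(G_1^n,G_2^n)>1\ \text{ if } n\in K.
\]
If $n\notin K$, then no optimal correspondence between $G_1^n$ and $G_2^n$ is semialgebraic.
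\end{theorem}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(i)] There are two finite graphs such that, given rational lengths for their edges, deciding $\dgh\le1$ is $\Pi^0_1$-complete.
\item[(ii)] Given two metric graphs with unit edge lengths and an integer $q$, deciding $\dgh\le q$ is $\Pi^0_1$-complete.
\item[(iii)] There are two finite graphs for which $\dgh$ is not a semialgebraic function of the edge lengths.
\end{enumerate}
\end{cor}
\begin{proof}
Replacing both graphs by finite $\eps$-nets changes $\dgh$ by at most $2\eps$. Hence the instances with $\dgh>q$ are computably enumerable. For hardness in (i), let $K$ be the halting set. For (ii), also multiply all lengths by a common denominator and subdivide. For (iii), let $K$ be the even numbers. The set of $x\in(0,1]$ for which the lengths $a_e+b_ex$ give $\dgh=1$ then has infinitely many components.
\end{proof}

\paragraph{Remark.}
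Cycles are necessary. By \cite[Proposition 2.2]{LPZ13}, applied once in each direction, a relation between two finite metric trees that gives a partner to every leaf of both trees extends to a correspondence of the same distortion. Guess the edge containing the partner of each leaf, and the order of the partners along each edge. What remains is a linear program. So for trees the decision problem is in NP, and $\dgh$ is piecewise linear in the edge lengths.

\paragraph{Covering systems.}
Let $\Lip$ be the set of $1$-Lipschitz functions $\mathbb R\to\mathbb R$ that vanish outside $(0,3)$. Our reduction passes through the following problem.

\begin{definition}\label{def:system}
A \emph{covering system} has two \emph{sides} $j=1,2$. Side $j$ has its own finite set $V_j$ of variables ranging over $\Lip$, including a distinguished \emph{floor} $z_j$, and finitely many \emph{clauses}. A clause is an inclusion $I\subseteq A_1\cup\dots\cup A_l$, where the \emph{window} $I\subseteq(0,3)$ is a nonempty open interval. Each \emph{literal} $A_i$ in a clause of side $j$ is one of the following:
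\begin{itemize}
\item a \emph{comparison} $\{t:\eps f(t)\le\eps'g(t)\}$, with $f,g\in V_j$ and $\eps,\eps'\in\{\pm1\}$;
\item a \emph{range} $Y(h)=\{t: z_{3-j}(u)\le t\le h(u)\text{ for some }u\}$, with $h\in V_{3-j}\setminus\{z_{3-j}\}$.
\end{itemize}
A \emph{solution} is an assignment that satisfies all clauses.
\end{definition}

Every literal is a projection of a \emph{band} $\{(u,y):\eps f(u)\le y\le\eps'g(u)\}$. A comparison is the projection to the argument $u$, and a range is the projection to the value $y$. We allow $f=g$ in a comparison, so $\{f\le0\}=\{f\le -f\}$ is a literal. By distributivity, we may also use any combination of unions and intersections of literals on the right side of a clause.

\section{From Covering Systems to Metric Graphs}
\label{sec:graphs}

Throughout this section, $r=600$.

\begin{theorem}\label{thm:graphs}
From a covering system one can construct metric graphs $G_1,G_2$ such that $\dgh(G_1,G_2)\ge r/2$, with equality if and only if the system has a solution. The underlying graphs do not depend on the endpoints of the windows, and the edge lengths are affine functions of these endpoints with rational coefficients.

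Moreover, every correspondence $\M$ with $\dis(\M)\le r$ determines a solution. The graph over $(0,3)$ of each function in this solution is the intersection of $\M$ with a rectangle in a product of two edges.
\end{theorem}

The idea is as follows. Two short edges joined by two suitable long edges have distance $\text{const}-|u-u'|$ between their points $u,u'$. If this distance exceeds the matching distance in the other graph by about $r$, then the distortion bound becomes a Lipschitz condition. A point that can choose among several edges for its partner gives a disjunction.

\subsection{The construction}

Let $J=(-2,5)$. For each variable $f$, add five auxiliary clauses to its side: $J\subseteq\{f\le f\}$, and each of $(-2,0)$ and $(3,5)$ is contained in each of $\{f\le-f\}$ and $\{-f\le f\}$. These hold for all $f\in\Lip$. They are the only clauses whose windows leave $(0,3)$.

\paragraph{Strands.}
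A \emph{strand} is an edge identified isometrically with a real interval, and assigned to one of $G_1,G_2$. Each variable and each clause gets a \emph{cluster} of strands; all strands are disjoint. We regard $J$ as the window of a variable. A cluster of side $j$ with window $(\alpha,\beta)$ has one \emph{main} strand $[\alpha-10,\beta+10]$, assigned to $G_j$. It also has the following \emph{spare} strands, assigned to $G_{3-j}$.
\begin{itemize}
\item A variable has one spare strand $[-10,10]$. This is its \emph{value strand}, and the main strand is its \emph{argument strand}.
\item A clause has a spare strand $[-10,10]$ for each comparison. This is the value strand of that literal, and the main strand is its argument strand.
\item A clause has a spare strand $[-2,5]$ for each range. This is the argument strand of that literal, and the main strand is its value strand.
\end{itemize}
Thus, for a variable in $V_j$ and for any literal involving it, the argument strands are assigned to $G_j$ and the value strands to $G_{3-j}$. All coordinates lie in $[-12,15]$. Let $\eta(p)$ be the distance from a strand point $p$ to the nearer end of its strand. Then $\eta(p)>10$ exactly when $p$ is a \emph{window point}, that is, a point of a main strand whose coordinate lies in the window.

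\paragraph{The skeleton.}
Join every two strands of the same cluster by a \emph{rung}, an edge of length $400$ between their upper ends.

Strands $e,e'$ in different clusters are joined by \emph{links}. Let $e^+$ and $e^-$ denote the coordinates of the upper and lower ends of $e$. For signs $\sigma,\sigma'$, a link of \emph{type} $(\sigma,\sigma')$ and \emph{nominal length} $L$ is an edge of length $L-\sigma e^\sigma-\sigma'e'^{\sigma'}$ between the ends $e^\sigma$ and $e'^{\sigma'}$. The route through this link from $x\in e$ to $x'\in e'$ has length
\begin{equation}\label{eq:route}
L-\sigma x-\sigma'x'\ \in\ [L-30,\,L+30].
\end{equation}
Choose an integer $D\ge10r$ and, for each unordered pair of distinct clusters, an integer $D_{CC'}\in[D,\frac32D]$, so that these integers are pairwise at least $3r$ apart.

Consider a clause $C$, a literal of $C$ with band $\eps f\le y\le\eps'g$, and the cluster $C'$ of $f$ or of $g$.
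\begin{itemize}
\item Join the argument strand of the literal to that of $C'$ by links of types $(+,-)$ and $(-,+)$, of nominal length $D_{CC'}+r/2$. Call this pair of strands \emph{long}.
\item Join the value strand of the literal to that of $C'$ by a link of type $(-,\eps)$ if $C'$ is the cluster of $f$, and of type $(+,-\eps')$ if it is the cluster of $g$; use both if $f=g$. The nominal length is $D_{CC'}-r/2$. Call this pair \emph{short}.
\end{itemize}
Every remaining pair of strands from different clusters $C,C'$ gets one link of type $(+,+)$ and nominal length $D_{CC'}$. The strands, rungs and links form a metric graph $H$.

\begin{claim}\label{claim:dist}
In $H$, two strand points of the same cluster are at distance at most $454$. If $e,e'$ lie in different clusters, the distance from $x\in e$ to $x'\in e'$ is the minimum of (\ref{eq:route}) over the links joining $e$ to $e'$.
\end{claim}
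\begin{proof}
The first bound is $27+400+27$. For the second statement, let $L$ be the nominal length of the links joining $e$ to $e'$. The direct routes have length at most $L+30\le\frac32D+330$. A path with two or more links has length at least $2(D-330)$, which is larger.

Now consider a path with one link, of nominal length $L'$, that does not join $e$ to $e'$. The path must use a rung. If $L'\ge L-300$, its length is at least $L-330+400>L+30$. Otherwise $L'=L-600$, the pair $e,e'$ is long, and the link joins a short pair. Between two given clusters, long pairs and short pairs are assigned to different graphs. So the link meets neither $e$ nor $e'$, and the path uses two rungs. Its length is at least $L-630+800>L+30$.
\end{proof}

\paragraph{The two graphs.}
Put $\rho=2D$. Add to $H$ a node $o$, and join $o$ to the midpoint of every edge $e$ of $H$ by an edge of length $\rho-\frac12\mathrm{Len}(e)$. Call the result $B$. For each strand, add a second copy between the same two end nodes, with no edge to $o$. Call the result $U$. \emph{From now on, ``strand'' means this second copy.}

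The graph $G_j$ consists of $B$, the strands assigned to $G_j$, and three pendant edges at $o$, called \emph{tails}. Tail $i\in\{1,2,3\}$ has length $\Lambda_i=(10+i)\rho$, except that tail $j$ of $G_j$ has length $\Lambda_j+r-10$.

Each strand has a parallel path of the same length in $B$. Hence $G_j$ without its tails is isometrically embedded in $U$. Let $\dep(p)$ be the distance from $p$ to $o$. Nodes of $H$ have depth exactly $\rho$, points of $B$ have depth at most $\rho$, and a strand point has depth $\rho+\eta(p)\le\rho+14$. A path through $o$ between strand points therefore has length at least $2\rho$, and Claim~\ref{claim:dist} remains valid in $U$, $G_1$ and $G_2$.

The dependence on the window endpoints is as stated in Theorem~\ref{thm:graphs}, since $D$ and the $D_{CC'}$ depend only on the number of clusters.

\paragraph{The basic identity.}
We write $(u,y)$ for a pair consisting of a point $u$ on an argument strand and a point $y$ on the associated value strand. Let $(u,y)$ be such a pair for a literal with band $\eps f\le y\le\eps'g$, and let $(u',y')$ be such a pair for $f$ or for $g$. By Claim~\ref{claim:dist},
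\begin{equation}\label{eq:basic}
d(u,u')-d(y,y')=r-|u-u'|+
\begin{cases}
\eps y'-y&\text{for }f,\\
y-\eps'y'&\text{for }g,
\end{cases}
\end{equation}
with the maximum of the two cases if $f=g$. Several ranges in one clause share a value strand, but this creates no further types of link. Indeed, the floor occurs in a range only as the lower function, and every other variable occurs only as the upper function.

\subsection{From a solution to a correspondence}

\begin{lemma}\label{lem:complete}
If the system has a solution, then there is a correspondence of distortion at most $r$.
\end{lemma}
\begin{proof}
We use three kinds of pairs.

\emph{Near pairs.} Pair each point of $B$ with itself. Pair each strand point with $\eta\le10$ with the nearer end of its strand, regarded as a point of $B$ in the other graph.

\emph{Jumps.} For each variable $f$ and each $u\in J$, take the pair $(u,f(u))$ on its strands. For each clause and each $t$ in its window, choose a literal containing $t$ and a point $(u,y)$ of its band that projects to $t$. Take the pair $(u,y)$ on the strands of that literal. These points exist on the strands: we have $|y|\le3/2$, and for a range we have $u\in(0,3)$ because $t>0$.

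\emph{Tail pairs.} Pair the point at depth $x$ on the longer copy of tail $i$ with the point at depth $\min(x,\Lambda_i)$ on the other copy.

These pairs cover both graphs. In a near pair or a jump, the two depths differ by at most $10$. For a jump from a window point $p$ to a spare point $q$, this amounts to $\eta(q)\ge\eta(p)-10$. If $q$ is on a value strand, then $\eta(q)\ge8.5$ and $\eta(p)-10\le3.5$. Otherwise $\eta(q)\ge2$ and $\eta(p)-10\le1.5$.

We now compare any two pairs. For $(p,q)\in G_1\times G_2$, call $\dep(p)-\dep(q)$ its offset. The offset lies in $[0,r-10]$ on tail $1$, in $[10-r,0]$ on tail $2$, and in $[-10,10]$ for all other pairs. For two pairs on the same tail, the distortion is the absolute difference of the offsets. For a tail pair and a pair not on that tail, it is the absolute value of their sum. Both are at most $r$.

Next, measure distances in $U$. The points of a near pair are within $10$ of each other, and those of a jump are within $454$. So a near pair has distortion at most $464$ against any near pair or jump. Two jumps in the same cluster have distortion at most $454$.

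For two jumps in different clusters, the two nominal lengths differ by at most $300$, and the distortion is at most $360$, unless one pair of strands is long and the other is short. In that case one jump belongs to a variable and the other to a clause. The spare strand of the latter jump is in a long or short pair with that variable, so its literal involves the variable, and (\ref{eq:basic}) applies. We have
\[
\eps f(u')-y\le\eps f(u')-\eps f(u)\le|u-u'|,
\]
and similarly $y-\eps'g(u')\le|u-u'|$. So (\ref{eq:basic}) is at most $r$. It is also at least $r-60$, which completes the proof.
\end{proof}

\subsection{From a correspondence to a solution}

\begin{lemma}\label{lem:rigid}
If $\dis(\M)\le r$, then every partner of a window point lies in the interior of a spare strand of the same cluster.
\end{lemma}
\begin{proof}
By symmetry, consider a window point $p\in G_1$ with partner $q$. Let $w_i\in G_2$ be a partner of the tip of tail $i$ of $G_1$. For $i\ne k$ we have $d(w_i,w_k)\ge\Lambda_i+\Lambda_k-r>22\rho$. Two points that are not on distinct tails are within $15\rho$ of each other. Hence $w_i$ lies on tail $\pi(i)$ for some permutation $\pi$, and
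\[
\Lambda_{\pi(i)}+\Lambda_{\pi(k)}+r\ge\Lambda_i+\Lambda_k-r .
\]
As $2r<\rho$, this gives $\pi(i)+\pi(k)\ge i+k$ for all $i\neq k$. Summing shows that all three inequalities are equalities, so $\pi$ is the identity.

Now $d(w_i,q)\ge\Lambda_i+\rho-r$ exceeds the length of tail $i$, so $q$ is on no tail. Using tail $1$,
\[
\Lambda_1+\dep(q)\ \ge\ d(w_1,q)\ \ge\ (\Lambda_1+r-10)+\dep(p)-r .
\]
Since $\dep(p)>\rho+10$, we get $\dep(q)>\rho$. Thus $q$ is in the interior of a strand.

Let $p$ lie in cluster $C$ and $q$ in cluster $E$. Take a window point $p'\in G_1$ in another cluster $C'$, with partner $q'$ in cluster $E'$. By Claim~\ref{claim:dist}, $d(q,q')$ is within $930$ of $D_{CC'}$. Hence $E\ne E'$ and $|D_{EE'}-D_{CC'}|\le1260<3r$, so $\{E,E'\}=\{C,C'\}$. There are at least two choices of $C'$, because of the auxiliary clauses. Therefore $E=C$. The strands of $C$ in $G_2$ are its spare strands.
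\end{proof}

\paragraph{Proof of Theorem~\ref{thm:graphs}.}
Let $\dis(\M)\le r$. For a variable $f$ and $u\in J$, choose a partner of the window point $u$, and let $f(u)$ be its coordinate on the value strand.

Let $t$ be a window point of a clause. By Lemma~\ref{lem:rigid}, $t$ and any partner form a pair $(u,y)$ for some literal of the clause, with $u\in J$. Apply (\ref{eq:basic}) with $u'=u$. Since the left side is at most $r$, we get $\eps f(u)\le y\le\eps'g(u)$. So $t$ belongs to the literal, and every clause holds.

For the auxiliary clause $J\subseteq\{f\le f\}$, this gives $y=f(u)$ whichever partner was chosen to define $f(u)$. That partner is therefore unique. With $u'$ arbitrary, (\ref{eq:basic}) gives $|f(u)-f(u')|\le|u-u'|$. The other auxiliary clauses and continuity make $f$ vanish on $J\setminus(0,3)$. Extending by zero, we obtain a solution. By uniqueness of partners, the graph of $f$ over $(0,3)$ is the intersection of $\M$ with a rectangle.

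Finally, suppose that $\dgh(G_1,G_2)<r/2$. A small neighborhood of an optimal correspondence would then have distortion at most $r$, contradicting uniqueness of partners. Together with Lemma~\ref{lem:complete}, this proves the theorem. \qed

\section{Forcing Infinitely Many Scales}
\label{sec:scales}

\begin{definition}\label{def:rec}
A \emph{tent recurrence} is a list of sequences $R_1,\dots,R_m:\{1,2,\dots\}\to[3,6)$, each with a \emph{rule} that gives $R_i(k)$ for all $k\ge3$. A rule is one term, or the minimum or maximum of two terms, of the following forms:
\[
\text{(a) }\tfrac12\big(R_j(k)+2\big)\text{ with }j<i,\quad
\text{(b) }R_j(k-1)+2,\quad
\text{(c) }R_j(k-1)-1,\quad
\text{(d) }2R_j(k-2)-2 .
\]
The recurrence \emph{survives} if $R_1(k)\ge5$ for all $k$.
\end{definition}

\begin{theorem}\label{thm:scales}
For every tent recurrence there is an explicit covering system that has a solution if and only if the recurrence survives. The system depends only on the rules, except for some window endpoints of the form $2^{-k}R_i(k)$ with $k\le6$. Every solution contains a function $T$ for which $\{T>0\}$ has infinitely many components.
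\end{theorem}

The rest of this section proves this theorem. The two sides of our system have identical variables and clauses, so we omit the side from the notation and write $z$ for the floor. A range always refers to the functions of the opposite side. Every statement below is made, and proved, for both sides simultaneously. We write $X(h)=\{t:z(t)\le h(t)\}$, and we intersect all literals with $(0,3)$. A \emph{witness} for $t\in Y(h)$ is a point $u$ with $z(u)\le t\le h(u)$.

\subsection{Tents}

Put $s_k=2^{-k}$. For $R\in[3,6)$, the \emph{tent} of \emph{level} $k$ with feet $s_k$ and $Rs_k$ is
\[
\tau_{k,R}(t)=\max\{0,\ \min(t-s_k,\ Rs_k-t)\}.
\]
The intended floor is the zigzag $\hat z=\max_{k\ge0}\tau_{k,3}$. It has peaks at $(2s_k,s_k)$ and valleys at $(\frac54s_k,\frac14s_k)$.

\begin{obs}\label{obs:tent}
With floor $\hat z$, for $k\ge1$ and $R\in[3,6)$,
\[
X(\tau_{k,R})=\Big[\tfrac54s_k,\ \tfrac{R+2}2s_k\Big],\qquad
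Y(\tau_{k,R})=\Big[\tfrac14s_k,\ \tfrac{R-1}2s_k\Big].
\]
\end{obs}
\begin{proof}
Write $s=s_k$. The function $\hat z$ is positive on $(0,3)$. It equals $\frac32s-t$ on $[s,\frac54s]$, equals $\tau_{k,3}$ on $[\frac54s,\frac52s]$, equals $t-2s$ on $[\frac52s,4s]$, and is at least $6s-t$ on $[4s,6s]$. This gives $X$. The band over $X$ is connected. Its lowest point is the valley at $\frac54s$, and its highest point is the apex of the tent, which lies over $\frac{R+1}2s\in X$.
\end{proof}

We use the following fact throughout. If $f\in\Lip$ satisfies $f(\alpha)\le0$ and $f(\beta)\le0$, then $f(t)\le\min(t-\alpha,\beta-t)$ on $[\alpha,\beta]$. In particular, if $\beta>0$ and $f(\beta)\le0$, then $f\le\beta/2$ on $(-\infty,\beta]$.

\subsection{The clock}

We first force $z\ge\hat z$. We use variables $S$ and $T_a,W_a$, where the subscript $a$ and the symbol $\equiv$ are read modulo $6$. Their intended values are
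\[
\hat S=\tau_{0,3},\qquad \hat T_a=\sum_{k\ge1,\ k\equiv a}\tau_{k,3},\qquad \hat W_a=\sum_{k\ge1,\ k\equiv a}\tau_{k,4}.
\]
The tents in each sum have disjoint supports. The clauses are as follows.
\begin{enumerate}
\item[(C1)] $S\le0$ on $(0,1)$. Also $S\le z$ and $T_a\le z$ on $(0,3)$.
\item[(C2)] $(0,1)\subseteq Y(S)$, \ $(0,s_1)\subseteq\bigcup_{a\text{ odd}}Y(T_a)$, \ and $(0,s_2)\subseteq\bigcup_{a\text{ even}}Y(T_a)$.
\item[(C3)] For $1\le k\le6$: $T_k\le0$ on $(s_k/8,s_k)$ and on $(3s_k,3)$, and $W_k\le0$ on $(s_k/8,s_k)$ and on $(4s_k,3)$.
\item[(C4)] $(0,\frac18)\subseteq\{W_a\le0\}\cup Y(T_{a-2})$ \ and \ $(0,\frac18)\subseteq\{T_a\le0\}\cup\big(Y(T_{a-2})\cap Y(W_{a-1})\big)$.
\end{enumerate}
The intended values satisfy these clauses. For (C2), use $\hat S=\hat z$ on $[2,3]$ and $Y(\tau_{k,3})=[s_{k+2},s_k]$. For (C4), only tents of level $k\ge4$ are positive below $\frac18$, and
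\begin{equation}\label{eq:clock}
Y(\tau_{k-2,3})=[s_k,4s_k],\qquad Y(\tau_{k-1,4})=[\tfrac12s_k,3s_k].
\end{equation}

Intuitively, (C4) confines each tent to the ranges of larger tents. Clause (C2) then makes it as tall as its base allows, and (C1) lifts the floor with it. The raised floor in turn limits the ranges that confine the next tents.

\begin{lemma}\label{lem:clock}
Every solution of (C1)--(C4) satisfies $z\ge\hat z$, $T_a\le\hat T_a$ and $W_a\le\hat W_a$. Moreover, $T_k(2s_k)=s_k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Consider the following statements about peaks and zeros.
\begin{enumerate}
\item[($P_\ell$)] $z(2s_k)\ge s_k$ for $0\le k\le\ell$.
\item[($Z_\ell$)] For all $a$ and all $t\ge s_\ell$: if $\hat T_a(t)=0$ then $T_a(t)\le0$, and if $\hat W_a(t)=0$ then $W_a(t)\le0$.
\end{enumerate}
By the Lipschitz property, the three inequalities of the lemma follow if these hold for all $\ell$. Note that ($P_\ell$) implies $z\ge\hat z$ on $[2s_\ell,3]$, and hence
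\begin{equation}\label{eq:floor}
z\ge s_k/4\ \text{ on }[s_k,4s_k]\qquad\text{for }1\le k<\ell .
\end{equation}
Also, if ($Z_\ell$) holds and $b\not\equiv\ell+1$, then $T_b(s_\ell)\le0$, so $T_b\le s_\ell/2$ on $(-\infty,s_\ell]$. Consequently,
\begin{equation}\label{eq:witness}
\text{each }t>s_\ell/2\text{ in }Y(T_b)\text{ has a witness in }(s_k,3s_k)\text{ for some }k\equiv b,\ 1\le k\le\ell .
\end{equation}

\emph{Start.} By (C1), $S\le\tau_{0,3}$. By (C2), $S$ takes values arbitrarily close to $1$. So $S(2)=1$ and $z(2)\ge1$, which is ($P_0$). Clause (C3) and continuity give ($Z_3$), and hence ($Z_1$) and ($Z_2$).

\emph{($P_{\ell-1}$) and ($Z_\ell$) imply ($P_\ell$).} Let $t\in(s_\ell/2,s_\ell)$. By (C2), $t\in Y(T_b)$ for some $b$ of the same parity as $\ell$. By (\ref{eq:witness}), there is a witness $u\in(s_k,3s_k)$, where $k\equiv b$ and $k\le\ell$. If $k\le\ell-2$, then (\ref{eq:floor}) for $\ell-1$ gives $t\ge s_k/4\ge s_\ell$, which is false. So $k=\ell$, and ($Z_\ell$) gives
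\[
t\le T_\ell(u)\le s_\ell-|u-2s_\ell| .
\]
Letting $t\to s_\ell$ yields $T_\ell(2s_\ell)=s_\ell$. By (C1), $z(2s_\ell)\ge s_\ell$.

\emph{For $\ell\ge3$, ($P_\ell$) and ($Z_\ell$) imply ($Z_{\ell+1}$).} Put $s=s_\ell\le\frac18$. We apply (C4) three times, using continuity at the endpoints of intervals.

First, let $b\not\equiv\ell-1,\ell,\ell+1$. The level $k$ in (\ref{eq:witness}) is then at most $\ell-2$, so $Y(T_b)$ misses $(s/2,s)$ by (\ref{eq:floor}). Therefore
\begin{equation}\label{eq:z1}
T_a,W_a\le0\ \text{ on }[s/2,s]\qquad\text{for }a\equiv\ell-2,\ \ell-1,\ \ell .
\end{equation}

Second, (\ref{eq:z1}) and ($Z_\ell$) give $T_{\ell-1}\le0$ on $[s/2,2s]$, so $T_{\ell-1}\le s/4$ on $(-\infty,2s]$. Any $t>s/4$ in $Y(T_{\ell-1})$ thus has a witness in $(s_k,3s_k)$ with $k\le\ell-1$, and $t\ge s/2$ by (\ref{eq:floor}). So $Y(T_{\ell-1})$ misses $(s/4,s/2)$, and
\begin{equation}\label{eq:z2}
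T_{\ell+1}(s/2)\le0,\qquad W_{\ell+1}(s/2)\le0 .
\end{equation}

Third, ($Z_\ell$) gives $T_{\ell+1}(3s/2)\le0$ and $W_{\ell+1}(2s)\le0$. With (\ref{eq:z2}), we get $T_{\ell+1}\le s/2$ on $(-\infty,3s/2]$ and $W_{\ell+1}\le3s/4$ on $(-\infty,2s]$. Further to the right, these functions can be positive only in intervals $(s_k,4s_k)$ with $k\le\ell-5$, where $z>s$. So $Y(T_{\ell+1})$ misses $(s/2,s)$, and $Y(W_{\ell+1})$ misses $(3s/4,s)$. Hence
\begin{equation}\label{eq:z3}
T_{\ell+3},W_{\ell+3}\le0\ \text{ on }[s/2,s],\qquad T_{\ell+2}\le0\ \text{ on }[3s/4,s].
\end{equation}

Statements (\ref{eq:z1})--(\ref{eq:z3}) cover all zeros of the functions $\hat T_a$ and $\hat W_a$ in $[s/2,s)$. This proves ($Z_{\ell+1}$) and completes the induction.
\end{proof}

\subsection{Carrying the recurrence}

For each sequence $R_i$ we add six variables $h_{i,a}$, with intended values
\[
\hat h_{i,a}=\sum_{k\ge1,\ k\equiv a}\tau_{k,R_i(k)} .
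\]
Translate each term into a literal as in the table below. The last column shows, for $k\equiv a$, the interval contributed to that literal by the intended tent that the term refers to. It is read off from Observation~\ref{obs:tent}, with $\theta$ denoting the value of the term.
\[
\begin{array}{l|l|l}
\text{term} & \text{literal} & \text{interval}\\ \hline
\frac12(R_j(k)+2) & X(h_{j,a}) & [\frac54s_k,\ \theta s_k]\\[2pt]
R_j(k-1)+2 & X(h_{j,a-1}) & [\frac52s_k,\ \theta s_k]\\[2pt]
R_j(k-1)-1 & Y(h_{j,a-1}) & [\frac12s_k,\ \theta s_k]\\[2pt]
2R_j(k-2)-2 & Y(h_{j,a-2}) & [s_k,\ \theta s_k]
\end{array}
\]
Let $\Phi_{i,a}$ be obtained from the rule for $R_i$ by this translation, with $\cap$ for $\min$ and $\cup$ for $\max$. Write $\hat\Phi_{i,a}$ for its value under the intended assignment.

A tent of level $k'$ contributes only points of $[s_{k'}/4,4s_{k'}]$. The other tents of a function in the table have level at most $k-6$ or at least $k+4$, so they contribute nothing to $(3s_k,8s_k)$. Hence, for $k\ge3$,
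\begin{equation}\label{eq:phi}
\hat\Phi_{i,k}\cap(3s_k,8s_k)=(3s_k,\ R_i(k)s_k].
\end{equation}

We add the following clauses.
\begin{enumerate}
\item[(D1)] For $1\le k\le6$: $h_{i,k}\le0$ on $(s_k/8,s_k)$ and on $(R_i(k)s_k,3)$.
\item[(D2)] $(0,\frac18)\subseteq\{h_{i,a}\le0\}\cup\big(Y(T_{a-2})\cap Y(W_{a-1})\big)\cup\big(Y(T_{a-3})\cap\Phi_{i,a}\big)$.
\item[(D3)] For $b=1,2,3$: $(0,2s_b)\subseteq Y(h_{1,b})\cup Y(h_{1,b+3})$.
\end{enumerate}
The intended values satisfy (D1). They satisfy (D2) by (\ref{eq:clock}), (\ref{eq:phi}) and $Y(\tau_{k-3,3})=[2s_k,8s_k]$ for $k\ge4$.

\begin{lemma}\label{lem:data}
Every solution of (C1)--(C4), (D1) and (D2) satisfies $h_{i,a}\le\hat h_{i,a}$.
\end{lemma}
\begin{proof}
Raising $z$ or lowering $h$ can only shrink $X(h)$ and $Y(h)$. So by Lemma~\ref{lem:clock}, the sets $Y(T_a)$ and $Y(W_a)$ are contained in their intended values. Use (D2) below $\frac18$ and (D1) from $\frac18$ on. They show that $h_{i,a}$ can be positive only in the disjoint intervals $(s_k,8s_k)$ with $k\equiv a$, $k\ge1$.

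It therefore suffices to prove that $h_{i,k}\le0$ on $(R_i(k)s_k,8s_k)$, since this gives $h_{i,k}\le\hat h_{i,k}$ on $[s_k,8s_k]$. We use induction on $(k,i)$ in lexicographic order. For $k\le6$, apply (D1).

Let $k\ge7$, and suppose that $h_{i,k}(t)>0$ for some $t\in(R_i(k)s_k,8s_k)$. Then $3s_k<t<\frac18$. The intended value of $Y(W_{k-1})$ misses $(3s_k,8s_k)$, so (D2) gives $t\in\Phi_{i,k}$.

Consider a term of the rule, referring to $R_j(k-d)$ with $d\in\{0,1,2\}$. By induction and the first paragraph, $h_{j,k-d}\le\hat h_{j,k-d}$ on $[s_{k-d+3},\infty)$, which contains $[t,\infty)$. A witness $u$ for $t\in Y(h_{j,k-d})$ satisfies $u\ge h_{j,k-d}(u)\ge t$. Thus, if $t$ belongs to the literal of this term, it also belongs to the intended value of that literal. It follows that $t\in\hat\Phi_{i,k}$, contradicting (\ref{eq:phi}).
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:scales}.}
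Take the system (C1)--(C4), (D1)--(D3). Under the intended assignment, the right side of (D3) is the union of the intervals
\[
\Big[2s_{k+3},\ \tfrac{R_1(k)-1}2s_k\Big],\qquad k=b,\ b+3,\ b+6,\dots
\]
If the recurrence survives, these cover $(0,2s_b)$, and the intended assignment is a solution. If $R_1(k)<5$ for some $k$, then for the corresponding $b$ they miss the points just below $2s_k$. By Lemmas~\ref{lem:clock} and~\ref{lem:data}, any solution would miss these points too, so there is no solution.

Finally, by Lemma~\ref{lem:clock}, every solution has $T_1(2s_k)>0\ge T_1(s_k)$ for all $k\equiv1$. So $\{T_1>0\}$ has infinitely many components. \qed

\section{Simulating Counter Machines}
\label{sec:machines}

A \emph{counter machine} has finitely many states and finitely many counters with values in $\mathbb N$. In a non-halting state it either increments a counter, or tests a counter and decrements it if it is positive. The next state depends on the current state and on the outcome of the test. We let the halting state repeat forever. Every computably enumerable set is the set of initial values of the first counter on which some such machine halts, the other counters starting at zero \cite{M67}.

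\begin{proposition}\label{prop:machine}
From a program for a computably enumerable set $K$, one can construct a family of tent recurrences, indexed by $n\in\mathbb N$ and all with the same rules, such that the $n$th one survives if and only if $n\notin K$. Each value $R_i(k)$ with $k\le6$ is an explicit affine function of $2^{-n}$ with rational coefficients.
\end{proposition}
\begin{proof}
Take a machine that halts exactly on $\{n+2:n\in K\}$, and prefix an instruction that increments the first counter. We start it with $n+1$ in that counter.

\emph{Registers.} We describe a configuration by finitely many \emph{registers} with values in $[0,1)$. One step is computed using $\min$, $\max$, the maps
\[
\phi_0(\delta)=\delta/2,\qquad\phi_1(\delta)=(1+\delta)/2,
\]
and their inverses, which are defined on $[0,\frac12)$ and $[\frac12,1)$ respectively.

Two registers hold the constants $0$ and $\frac14$. We encode false by $0$ and true by $\frac12$. There is one Boolean register for each state, and one more, \emph{alive}, which says that the state is not the halting state. A counter with value $c$ is stored in two registers,
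\[
\mu=3\cdot2^{-c-3},\qquad\nu=\tfrac12-2^{-c-1}.
\]
Direct substitution verifies the following formulas.
\[
\begin{array}{ll}
\text{truth value of }c=0: & \phi_1^{-1}\phi_0^{-1}\max(\mu,\frac14),\\[3pt]
\text{truth value of }c>0: & \phi_0^{-1}\min(\nu,\frac14),\\[3pt]
\text{encoding of }c+1: & \big(\phi_0\mu,\ \ \phi_0\phi_1\phi_0^{-1}\nu\big),\\[3pt]
\text{encoding of }c-1\text{ when }c>0: & \big(\phi_0^{-1}\mu,\ \ \phi_0\phi_1^{-1}\phi_0^{-1}\max(\nu,\frac14)\big).
\end{array}
\]
Every map is applied within its domain for all $c\ge0$, including $c=0$ in the last line.

A \emph{transition} is a state together with the outcome of its test, if it has one. Its truth value is the state register, or the minimum of that register and the truth value of the outcome. Exactly one transition is true. The next value of a Boolean register is the maximum of the truth values of the transitions that make it true, or $0$ if there are none. The next value of a counter register is the maximum, over all transitions, of
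\[
\min(\text{truth value of the transition},\ \text{value it assigns to the register}).
\]
This is correct because the true transition assigns a value in $[0,\frac12]$.

\emph{Operations as chains of rules.} Represent $\delta$ by $3+\delta$. Terms (a), (b), (c), (d) of Definition~\ref{def:rec} have \emph{delays} $0,1,1,2$. Each operation is realized by a chain of sequences, each obtained from the previous one by a rule:
\[
\begin{array}{c|l|l|c}
\text{operation} & \text{terms} & \text{successive values} & \text{delay}\\ \hline
\phi_0 & \text{(b), (c), (a)} & 5+\delta,\ \ 4+\delta,\ \ 3+\delta/2 & 2\\
\phi_1 & \text{(b), (a)} & 5+\delta,\ \ 3+(1+\delta)/2 & 1\\
\phi_0^{-1} & \text{(d), (c)} & 4+2\delta,\ \ 3+2\delta & 3\\
\phi_1^{-1} & \text{(d), (c), (c)} & 4+2\delta,\ \ 3+2\delta,\ \ 3+(2\delta-1) & 4\\
\text{identity} & \text{(b), (c), (c)} & 5+\delta,\ \ 4+\delta,\ \ 3+\delta & 3
\end{array}
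\]
For $\min$ or $\max$, use the identity chain with the minimum or maximum of two terms (b) as its first rule. All values lie in $[3,6)$. The identity can also be realized with delay $5$, as $\phi_0^{-1}\phi_0$, and hence with every delay of at least $8$.

Write the update of each register as an expression tree whose leaves are registers; a constant register is updated by the identity. Replace the operations by their chains, and insert identities at the leaves so that all leaf-to-root paths, in all trees, have the same delay $\Delta\ge8$. Identify each root with the sequence of the register it updates. Add a sequence $R_1$ with rule $R_1(k)=2R_{\mathrm{alive}}(k-2)-2$. List the sequences with a rule of type (a) last. Their inputs have rules of other types, so the condition $j<i$ holds.

\emph{The values.} Each sequence $R_i$ has a well-defined delay $d_i\in[0,\Delta]$ from the leaves, where we put $d_i=0$ for registers and $d_1=2$. Define $R_i(k)$ to be the value this sequence receives when the registers encode the configuration after
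\[
\lfloor(k+\Delta-d_i)/\Delta\rfloor
\]
steps. All rules hold: a rule inside a tree reads values from the same step, and a rule at a root reads values from the preceding step. We have $R_1(k)=5$ if the machine has not halted by the corresponding step, and $R_1(k)=4$ otherwise. So the recurrence survives if and only if $n\notin K$.

For $k\le6$, only steps $0$ and $1$ occur. At these steps the first counter is $n+1$ or $n+2$, and the rest of the configuration is independent of $n$. For the first counter we then have $\mu<\frac14\le\nu$, and every transition assigns its two registers values in $[0,\frac12]$. So all truth values are independent of $n$, and every $\min$ and $\max$ is attained by the same argument for all $n$. Hence $R_i(k)$ is affine in $2^{-n}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Apply Proposition~\ref{prop:machine}, Theorem~\ref{thm:scales} and Theorem~\ref{thm:graphs} in turn, and divide all lengths by $r/2$. The rules do not depend on $n$, so neither do the underlying graphs. The window endpoints, and hence the edge lengths, are affine in $2^{-n}$ with rational coefficients. The distance is at least $1$, with equality exactly when the recurrence survives, that is, when $n\notin K$.

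In that case, every optimal correspondence meets some rectangle in the graph of a function $T$ for which $\{T>0\}$ has infinitely many components. Such a correspondence is not semialgebraic. \qed

\section{Conclusions and Future Directions}

We showed that exact comparison of finite metric graphs under the Gromov--Hausdorff distance is undecidable, already for one fixed pair of underlying graphs. For the persistence-distortion distance, passing from the nodes to all points costs a polynomial factor in the running time \cite{DSW15}. For the Gromov--Hausdorff distance, the same passage turns a problem in NP into one that no algorithm solves.

Our graphs are large and not planar. It would be interesting to know whether the problem is decidable for planar graphs, or for graphs with very few cycles. We also do not know whether the distance between two graphs with rational edge lengths can be irrational. Finally, for a fixed pair of graphs, can the distance be approximated within $2^{-b}$ in time polynomial in $b$ and in the bit size of the edge lengths?

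\end{document}
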